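\documentclass{article}
\usepackage{amsmath,amssymb}
\title{A Short Proof of Lee's Deformation Theorem\\ for Lagrangian Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}\par\medskip\noindent\ignorespaces}
{\begin{flushright}{\bf Q.E.D.}\end{flushright}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\area}{\operatorname{area}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\maketitle

\noindent In a K\"ahler manifold, minimality is a condition imposed by the metric and the Lagrangian property is one imposed by the symplectic form. Together they are usually overdetermined, but they become compatible when the metric is Einstein \cite{Br}. There is a large literature on submanifolds with both properties (see for instance \cite{CT}, \cite{LP}, \cite{LMN}, \cite{O}, \cite{SW}, \cite{Wo}). Y.-I.~Lee \cite{L1}, \cite{L2} discovered that on a K\"ahler--Einstein surface with $c_1<0$, their existence in a given homology class is invariant under deformation. This paper gives a short proof of her theorem.

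Throughout, $N$ is a closed $4$-manifold. A K\"ahler--Einstein structure on $N$ is a pair $(g,I)$ of a metric and a complex structure, and such pairs carry the $C^\infty$ topology. A branched minimal surface is a nonconstant weakly conformal harmonic map from a closed connected Riemann surface. A finite union may contain the same surface several times.

\vskip.4cm
\noindent{\bf Theorem 4 (Lee) }
{\it Let $(g_0,I_0)$ and $(g_1,I_1)$ be K\"ahler--Einstein structures on $N$ with $c_1<0$ which lie in the same connected component of the moduli space. If $[A]\in H_2(N,\Z)$ is the class of a finite union of branched Lagrangian minimal surfaces for $(g_0,I_0)$, then it is the class of such a union for $(g_1,I_1)$.}
\vskip.4cm

\noindent An immersed Lagrangian minimal surface is strictly stable in this setting (\cite{Ch}, \cite{MW}, \cite{O}), and it survives small deformations. Lotay and Pacini \cite{LP} proved this local statement in all dimensions. Over a long deformation branch points may form, and they are the real difficulty. As far as we know, the only earlier treatment of them is Lee's. She deforms the surface as a critical point of the energy and then argues that it stays Lagrangian. The second step involves the adjunction number, a three circles theorem, a blow-up analysis and the classification of stable minimal surfaces in $\R^4$.

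We use none of these tools and no result of \cite{L1}. We lift the surfaces to $J$-holomorphic curves in a $6$-manifold in which {\it every} closed curve projects to a Lagrangian surface. The Lagrangian condition then needs no separate argument, and compactness is Gromov's theorem. Branch points still make the linearized equation degenerate, even modulo diffeomorphisms: think of moving the branch values of a branched cover. So the implicit function theorem does not apply directly at a branched surface. However, one integration by parts identifies the degeneracy. Write $\K(v)$ for the space of infinitesimal deformations of a curve $v$, modulo reparametrization.

\vskip.4cm
\noindent{\bf Theorem 1 }
{\it Let $v$ be a curve of an admissible structure. Every infinitesimal deformation of $v$ is tangent to $v$ away from the branch points, and $\dim\K(v)$ is even.}
\vskip.4cm

\noindent Admissible structures, defined in section 1, are a flexible substitute for K\"ahler--Einstein structures. They involve a $1$-form $\alpha$, which we may perturb to $\alpha+dh$. The problem has index zero, so along a generic path of structures $\dim\K(v)\le1$ for all simple curves. By Theorem 1 such a path meets no degenerate simple curve at all. We follow the surface along this path by the implicit function theorem and Gromov compactness, and at the end we let $h\to0$.

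Several ingredients have earlier sources. The continuity argument with an exponential area bound is Lee's. The $6$-manifold is modelled on the twistor space of Eells and Salamon \cite{ES}. For lifts to the canonical circle bundle see \cite{Br}, and for holomorphic curves in contact $5$-manifolds see \cite{Be}. Lemma 1 is a version of the theorem of Wolfson \cite{Wo} and Chen--Tian \cite{CT} on totally real minimal surfaces, and the inequality in Lemma 3 is a version of strict stability. The tangential deformations at branch points are the forced Jacobi fields of \cite{BT}; see also \cite{EM}, \cite{IS1}, \cite{W1}. Avoiding branch points by genericity is familiar for holomorphic curves \cite{W2} and for minimal surfaces \cite{Mo}. What we add is a class of perturbations which is large enough for transversality and still keeps all curves Lagrangian.

\vskip.4cm
\noindent Section 1 constructs the lift, and section 2 states the general facts about holomorphic curves that we quote. Section 3 contains Theorem 1 and the area estimate. The perturbation is carried out in section 4, and the main theorem is proved in section 5.

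\section{The holomorphic lift}

Let $\pi:M\to N$ be a circle bundle. We consider the following special $SU(2)$-structures on $M$ (compare \cite{CS}).

\begin{definition}
A structure $\sigma=(\alpha,\Omega)$ consists of a real $1$-form $\alpha$ and a complex $2$-form $\Omega=\Omega_1+i\Omega_2$ on $M$ with the following property. At each point there is a coframe $\alpha,\theta^1,\dots,\theta^4$, in which the $\theta^k$ vanish on the fibre, such that
\begin{equation}\label{frame}
\omega:=-d\alpha=\theta^1\wedge\theta^3+\theta^2\wedge\theta^4,\qquad
\Omega=(\theta^1+i\theta^3)\wedge(\theta^2+i\theta^4).
\end{equation}
We give $M$ the metric for which these coframes are orthonormal. The structure is admissible if the $3$-form $E=d\Omega_2-\alpha\wedge\Omega_1$ satisfies $|E|<1$ everywhere.
\end{definition}

\noindent The $\theta^k$ are determined up to $SU(2)$. Denote the dual frame by $R,e_1,\dots,e_4$, so that $R$ is tangent to the fibre and the $e_k$ span $\xi=\ker\alpha$.

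Let $X=M\times(-1,1)$ with the product metric, let $s$ be the second coordinate, and identify $M$ with $\{s=0\}$. Put
$$\Theta=\Omega_2+i(\cos s\;\omega-\sin s\;\Omega_1),\qquad \tau=\cos s\;\Omega_1+\sin s\;\omega .$$
At $s=0$ we have
$$\Theta=i(\theta^1+i\theta^2)\wedge(\theta^3-i\theta^4),\qquad \tau=\theta^1\wedge\theta^2-\theta^3\wedge\theta^4.$$
For other $s$ the same formulas hold in a rotated coframe, since $SO(4)$ induces every rotation of the triple $(\omega,\Omega_1,\Omega_2)$. Hence there is a unique almost complex structure $J$ on $X$ for which $\alpha+i\,ds$ has type $(1,0)$ and $\Theta$ has type $(2,0)$. It is orthogonal, it satisfies $JR=\partial_s$, and it preserves $\xi$, on which its Hermitian form is $\tau$. The $(3,0)$-form $(\alpha+i\,ds)\wedge\Theta$ has no zeros, so $c_1(X,J)=0$.

For a map $v$ from a closed connected Riemann surface $(\Sigma,j)$ to $X$, put $\dbar v=\frac12(dv+J\,dv\,j)$. A {\it curve} of $\sigma$ is a nonconstant solution of $\dbar v=0$. On $1$-forms of $\Sigma$ we write $*\theta=-\theta\circ j$. For any map $v$ define
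$$F_1=v^*(\cos s\;\omega-\sin s\;\Omega_1),\qquad F_2=v^*\Omega_2,\qquad F_3=v^*\alpha+*\,v^*ds .$$
Since $\Theta$ is complex bilinear and $\alpha\circ J=-ds$, in a conformal coordinate $x+iy$ we have
\begin{equation}\label{F}
F_2+iF_1=-2i\,\Theta\big(v_x,\dbar v(\partial_x)\big)\,dx\wedge dy,\qquad F_3=2\,\alpha\circ\dbar v .
\end{equation}
In particular $F=(F_1,F_2,F_3)$ vanishes for a curve.

\begin{lemma}
Every curve $v$ lies in $M$ and satisfies $v^*\alpha=0$ and $v^*\omega=v^*\Omega_2=0$. Its area form is $dA=v^*\Omega_1$.
\end{lemma}
\begin{proof}
Write $s$ for $s\circ v$. From $F_3=0$ and $F_1=0$ we get $d{*}ds=v^*\omega=\sin s\;v^*\tau$. Therefore
$$\int_\Sigma ds\wedge*ds+\int_\Sigma s\sin s\;v^*\tau=0 .$$
Both integrands are nonnegative. So $s$ is constant and $v^*\alpha=-{*}ds=0$. Thus $v$ is tangent to $\xi$ and $v^*\tau$ is its area form. This form is not identically zero, so $s=0$. The other assertions now follow from $F=0$.
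\end{proof}

Now let $(g,I)$ be K\"ahler--Einstein with $c_1<0$. Scaling does not affect Lagrangian minimal surfaces, so we always normalize $\mathrm{Ric}=-g$. Let $M$ be the circle bundle of those $(2,0)$-forms which are the product of the two members of a unitary coframe. Let $\Omega$ be the tautological $2$-form on $M$, and let $i\alpha$ be the Levi-Civita connection form.

\begin{lemma}
The pair $(\alpha,\Omega)$ is a structure with $E=0$, and $\omega$ is the pull-back of the K\"ahler form. The branched Lagrangian minimal surfaces in $N$ are exactly the projections $\pi\circ v$ of its curves.
\end{lemma}
\begin{proof}
In holomorphic coordinates $\Omega=e^{\phi+i\vartheta}dz^1\wedge dz^2$, where $\vartheta$ is the fibre coordinate and $e^{2\phi}$ is a constant multiple of $\det(g_{k\bar l})$. Also $\alpha=d\vartheta+i(\partial-\dbar)\phi$. Thus $d\Omega=i\alpha\wedge\Omega$, and $d\alpha=-2i\partial\dbar\phi$ is the Ricci form. This gives the first assertion.

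An oriented Lagrangian plane in $TN$ determines a unique point of $M$, namely the $(2,0)$-form which restricts to its area form. So an oriented Lagrangian immersion $u$ has a unique lift $v$ with $v^*\Omega$ equal to its area form. The classical formula for the mean curvature vector $H$ reads $v^*\alpha=\pm\,\omega(H,du\,\cdot)$ (see \cite{Br}, or \cite[section 2]{LP}). Hence $u$ is minimal if and only if $v$ is tangent to $\xi$. In that case the tangent planes of $v$ are calibrated by $\Omega_1$, so they are $J$-complex lines.

Let $u$ be a branched Lagrangian minimal surface. By harmonicity, $u_z$ is a holomorphic section of $u^*TN\otimes\mathbb C$ for the pull-back connection. Near a branch point it is therefore $z^m$ times a smooth section without zeros. So the oriented tangent planes, and with them the lift $v$, extend smoothly across the branch points. As $v$ is weakly conformal, it is a curve.

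Conversely, let $v$ be a curve. By Lemma 1, $u=\pi\circ v$ is weakly conformal and Lagrangian. Where $dv\neq0$, the map $v$ is the lift of $u$ and $H=0$. So $u$ is harmonic on a dense set, and hence everywhere.
\end{proof}

\section{The space of curves}

We quote three standard facts. They hold in any almost complex manifold $(X,J)$ of dimension $2n$ with a Hermitian metric. A curve is {\it simple} if it does not factor through a holomorphic map of Riemann surfaces of degree greater than one. Two curves are {\it equivalent} if they differ by a biholomorphism of their domains. A {\it cycle} is a finite list of curves, with repetitions allowed. Its class and its area are the sums of those of its members, and its genus is the largest of their genera.

\vskip.3cm
\noindent{\bf (A) Simple curves} \cite[sections 2.4, 2.5]{MS}. A curve $v$ has finitely many branch points; we denote their complement by $\Sigma'$. Every curve is a branched cover of a simple curve. If $v$ is simple, the points $x\in\Sigma'$ with $v^{-1}(v(x))=\{x\}$ form an open dense set. Two simple curves whose images have uncountably many common points are equivalent.

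\vskip.3cm
\noindent{\bf (B) Fredholm theory} (\cite{IS1}, \cite[section 3]{W1}, \cite[Chapter 4]{W2}). Let $D(W,y)$ be the derivative of $\dbar$ at a curve $(j,v)$, where $W$ is a vector field along $v$ and $y$ is a variation of $j$. Thus $D(0,y)=\frac12J\,dv\,y$. The elements of $\ker D$ are the infinitesimal deformations of $v$. They include the pairs $(dv(Y),\Lie_Yj)$ for all smooth vector fields $Y$ on $\Sigma$, and $\K(v)$ is the quotient of $\ker D$ by these pairs. The spaces $\K(v)$ and $\coker D$ are finite dimensional, and
$$\dim\K(v)-\dim\coker D=(n-3)\chi(\Sigma)+2c_1(v^*TX).$$
Every linear functional on $\coker D$ is given by integration against a smooth section.

Suppose that $J_p$ depends smoothly on a parameter $p$ in an open subset of a separable Banach space. Let $\M$ be the space of pairs $(p,[v])$, where $[v]$ is an equivalence class of simple $J_p$-curves. Assume that at each point of $\M$ the derivatives of $\dbar$ with respect to $p$ span $\coker D$. Then $\M$ is a smooth second countable Banach manifold. The projection $(p,[v])\mapsto p$ is a smooth Fredholm map, and its derivative has kernel $\K(v)$ and cokernel isomorphic to $\coker D$. Smooth paths in $\M$ are locally represented by smooth families of pairs $(j,v)$.

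\vskip.3cm
\noindent{\bf (C) Gromov compactness} (\cite{G}, \cite{IS2}). Suppose that $J_k\to J$ smoothly, together with the metrics. Let $Z_k$ be $J_k$-cycles in a fixed compact set, with bounded area and with genus at most $\gamma$. After passing to a subsequence, there is a $J$-cycle $Z$ of genus at most $\gamma$ with $[Z]=[Z_k]$ for all $k$ and $\area(Z)\le\liminf\area(Z_k)$.

\vskip.3cm
\noindent The last statement is usually given for a single curve. It extends to cycles because the area of a curve has a uniform positive lower bound, which bounds the number of members. No taming symplectic form is needed, since the area bound is assumed.

In our situation $n=3$ and $c_1=0$, so
\begin{equation}\label{index}
\dim\K(v)=\dim\coker D
\end{equation}
in every genus. By Lemma 1 all curves lie in the compact set $M$. From now on, the class of a cycle means the class of its projection in $H_2(N,\Z)$.

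\section{The linearized equation}

Fix a curve $v$ of an admissible structure. Formula (\ref{F}) has the form $F=P(\dbar v)$, where $P=(P_1,P_2,P_3)$ is a bundle map on the $(0,1)$-forms with values in $v^*TX$. At a curve, therefore, the derivative of $F$ is $P$ applied to the derivative of $\dbar$. This is also true when the structure varies. We write $L=(L_1,L_2,L_3)=P\circ D$.

For a vector field $W$ along $v$ put
$$r=ds(W),\qquad f=\alpha(W),\qquad \beta=\omega(W,dv\,\cdot).$$
These are smooth on all of $\Sigma$. At a point of $\Sigma'$ we can use $SU(2)$ to make $e_1,e_2$ an oriented basis of the tangent plane. If the normal part of $W$ is $W^\perp=r\partial_s+fR+ae_3+be_4$, then (\ref{frame}) gives $\beta=-a\theta^1-b\theta^2$ and $\Omega_2(W,dv\,\cdot)=-b\theta^1+a\theta^2$. Hence
\begin{equation}\label{star}
\Omega_2(W,dv\,\cdot)=-{*}\beta,\qquad |W^\perp|^2dA=(r^2+f^2)\,dA+\beta\wedge*\beta .
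\end{equation}
The first identity extends to $\Sigma$ by continuity.

\begin{lemma}
The components of $L(W,y)$ are
$$L_1=d\beta-r\,dA,\qquad L_2=-d{*}\beta+f\,dA+v^*\iota_WE,\qquad L_3=df-\beta+*dr .$$
If $|E|\le1-\delta$ on $M$, then
\begin{equation}\label{energy}
\delta\int_\Sigma|W^\perp|^2\,dA\le\int_\Sigma\big(fL_2-rL_1-L_3\wedge*\beta\big).
\end{equation}
\end{lemma}
\begin{proof}
The derivative of a pull-back $v^*\mu$ in the direction $W$ is $d(v^*\iota_W\mu)+v^*\iota_Wd\mu$. Apply this to each term of $F$, using Lemma 1, (\ref{star}), $d\alpha=-\omega$ and $d\Omega_2=\alpha\wedge\Omega_1+E$. The variation of $j$ contributes nothing, because it acts on $v^*ds=0$. This gives the three formulas.

By Stokes' theorem $-\int f\,d{*}\beta=\int df\wedge*\beta$ and $\int *dr\wedge*\beta=\int dr\wedge\beta=-\int r\,d\beta$. So the terms with derivatives cancel, and the right side of (\ref{energy}) equals
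$$\int_\Sigma|W^\perp|^2\,dA+\int_\Sigma f\,v^*\iota_WE .$$
The form $v^*\iota_WE$ depends only on $W^\perp$. Thus the last integrand is at most $|E|\,|W^\perp|^2dA$ in absolute value.
\end{proof}

\begin{theorem}
Let $v$ be a curve of an admissible structure. Every infinitesimal deformation of $v$ is tangent to $v$ away from the branch points, and $\dim\K(v)$ is even.
\end{theorem}
\begin{proof}
Let $D(W,y)=0$. Then $L=0$, so $W^\perp=0$ by (\ref{energy}). Write $W=dv(Y)$ on $\Sigma'$. Since $D(dv(Y),\Lie_Yj)=0$ there, we have $y=\Lie_Yj$. The structure $j$ is integrable, so $\Lie_{jY}j=j\,\Lie_Yj$. Consequently
$$(JW,jy)=(dv(jY),\Lie_{jY}j)\qquad\mbox{on }\Sigma' .$$
Thus $D(JW,jy)$ vanishes on $\Sigma'$, and by continuity on $\Sigma$. The map $(W,y)\mapsto(JW,jy)$ therefore preserves $\ker D$. It also preserves the pairs that come from smooth vector fields on $\Sigma$. So it makes $\K(v)$ a complex vector space.
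\end{proof}

The same inequality controls the area in a family. A dot denotes the derivative with respect to $t$.

\begin{proposition}
Let $\sigma_t$ be a smooth family of structures with $|E|\le1-\delta$, where $\delta>0$. Let $v_t$ be a smooth family of curves of $\sigma_t$. Then
$$\frac{d}{dt}\area(v_t)\le C\area(v_t),$$
where $C$ depends only on $\delta$ and on bounds for $|\dot\alpha|$, $|\dot\Omega|$ and $|d\Omega_1|$.
\end{proposition}
\begin{proof}
Let $W=\dot v$. By Lemma 1, $r=0$. Differentiating $F_2=0$ and $F_3=0$ gives $L_2=-v^*\dot\Omega_2$ and $L_3=-v^*\dot\alpha$. By (\ref{energy}),
$$\delta\int|W^\perp|^2dA\le C_1\int|W^\perp|\,dA .$$
The Cauchy--Schwarz inequality turns this into $\int|W^\perp|\,dA\le C_1\delta^{-1}\area(v)$. Finally,
$$\frac{d}{dt}\int v^*\Omega_1=\int v^*\dot\Omega_1+\int v^*\iota_Wd\Omega_1\le C_2\area(v)+C_2\int|W^\perp|\,dA .$$
\end{proof}

\section{The generic perturbation}

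Let $h$ be a $C^1$-small smooth function on $M$. If $(\alpha,\Omega)$ is an admissible structure, then so is $(\alpha+dh,\Omega)$, and it has the same $\omega$. This perturbation leaves $F_1$ and $F_2$ unchanged and adds $d(h\circ v)$ to $F_3$.

\begin{lemma}
Let $v$ be a simple curve of an admissible structure. As $h$ ranges over any dense subspace of $C^\infty(M)$, the derivatives of $\dbar$ under the perturbations $\alpha+\epsilon\,dh$ span $\coker D$.
\end{lemma}
\begin{proof}
Let $\eta$ be a smooth section which annihilates these derivatives and the image of $D$. We must show that $\eta=0$.

Over $\Sigma'$, formula (\ref{F}) shows that $P$ is onto and that its kernel consists of the $(0,1)$-forms with values in $dv(T\Sigma)$. These are the forms $D(0,y)$, which $\eta$ annihilates. So on $\Sigma'$ we can write
$$\eta=\eta_1P_1+\eta_2P_2+\psi\wedge P_3$$
with smooth functions $\eta_1,\eta_2$ and a smooth $1$-form $\psi$. On forms with values in the span of $R$ and $\partial_s$, we have $P_1=P_2=0$, and $P_3$ is an isomorphism onto $T^*\Sigma$ at {\it every} point of $\Sigma$. Hence $\psi$ extends smoothly to $\Sigma$.

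The perturbations give
$$0=\int\psi\wedge d(h\circ v)=\int(h\circ v)\,d\psi ,$$
and by density this holds for all $h\in C^\infty(M)$. By (A), $v$ is an embedding near the points of a dense set, and no other part of $\Sigma$ meets the image of these points. So $d\psi=0$.

Next, $\int(\eta_1L_1+\eta_2L_2+\psi\wedge L_3)=0$ for all $W$ supported in $\Sigma'$. There we may prescribe $f$, $\beta$ and $r$ freely. We take them one at a time in Lemma 3.

For $W=fR$, since $d\psi=0$, we get $\int f\eta_2\,(dA+v^*\iota_RE)=0$. As $|E|<1$, it follows that $\eta_2=0$.

For $f=r=0$ we then get $\int(d\eta_1+\psi)\wedge\beta=0$, so $d\eta_1=-\psi$ on $\Sigma'$. The closed form $\psi$ has a smooth primitive near each branch point. Therefore $\eta_1$ extends smoothly to $\Sigma$.

For $W=r\partial_s$ we get $\int r\,(d{*}d\eta_1-\eta_1dA)=0$. So $d{*}d\eta_1=\eta_1dA$ on $\Sigma'$, and hence on $\Sigma$. Multiplying by $\eta_1$ and integrating gives $\eta_1=0$. Then $\psi=0$, and so $\eta=0$.
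\end{proof}

By an {\it admissible path} we mean a smooth family $\sigma_t=(\alpha_t,\Omega_t)$ of admissible structures, $0\le t\le1$. We reparametrize it to be constant near both ends and extend it constantly to $t\in\R$. Put $\sigma_{t,h}=(\alpha_t+dh,\Omega_t)$.

\begin{theorem}
Let $\sigma_t$ be an admissible path and let $v$ be a simple curve of $\sigma_0$. There are functions $h_k\to0$ in $C^\infty(M)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $k$ and $t_0$, each simple curve of $\sigma_{t_0,h_k}$ extends to a smooth family of curves of $\sigma_{t,h_k}$ for $t$ near $t_0$.
\item[(ii)] There are curves $v_k$ of $\sigma_{0,h_k}$ which converge smoothly to $v$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a separable Banach space which embeds continuously and densely in $C^\infty(M)$. For example, take the sums $\sum c_m\phi_m$ with $\sum e^{\lambda_m}c_m^2<\infty$, where the $\phi_m$ are an orthonormal basis of eigenfunctions of a Laplacian on $M$, with eigenvalues $\lambda_m\ge 0$. Let $B$ be an open ball about $0$ in this space, so small that $\sigma_{t,h}$ is admissible for all $t$ and all $h\in B$.

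Let $\M$ be the space of triples $(t,h,[w])$, where $h\in B$ and $w$ is a simple curve of $\sigma_{t,h}$ of any genus. Let $\M_0$ be its part over $t=0$. By Lemma 4, (B) and (\ref{index}), both are Banach manifolds, and the projections
$$\Pi:\M\to\R\times B,\qquad \Pi_0:\M_0\to B$$
are Fredholm of index zero.

Call $h$ {\it generic} if it is a regular value of the composition $\M\to\R\times B\to B$. This map is smooth and Fredholm of index one, so generic $h$ are dense by the Sard--Smale theorem \cite{Sm}. At a point $(t,h,[w])$ with $h$ generic, the image of $d\Pi$ has codimension at most one. Hence $\dim\K(w)\le1$, and Theorem 1 gives $\K(w)=0$. So $\Pi$ is a local diffeomorphism at this point. Thus (i) holds for every generic $h$.

For (ii), let $U$ be any open neighborhood of $(0,0,[v])$ in $\M_0$. Choose a point of $U$ at which $m=\dim\K$ is least. We claim that $m=0$.

In suitable coordinates near this point, $\Pi_0$ has the form $(a,z)\mapsto(a,\kappa(a,z))$ with $z,\kappa\in\R^m$. The kernel of $d\Pi_0$ is that of $\partial\kappa/\partial z$, so the minimality of $m$ forces $\partial\kappa/\partial z\equiv0$. If $m>0$, a fibre of $\Pi_0$ therefore contains an arc. This is a smooth family $w_\lambda$ of pairwise inequivalent simple curves of one fixed structure. By Theorem 1, $\partial_\lambda w_\lambda=dw_\lambda(Y_\lambda)$ away from the branch points. Take a small closed disc without branch points of $w_0$. For small $\lambda$ the flow $\varphi_\lambda$ of $-Y_\lambda$ is defined on it, and there $w_\lambda\circ\varphi_\lambda=w_0$. By (A), $w_\lambda$ is equivalent to $w_0$. This contradiction proves the claim.

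Hence $\Pi_0$ is a local diffeomorphism at some point of $U$. So $\Pi_0(U)$ has interior points, and it contains a generic $h$. Letting $U$ shrink to $(0,0,[v])$ gives $h_k$ and $v_k$.
\end{proof}

\section{The main theorem}

\begin{theorem}
Let $\sigma_t$ be an admissible path. For every cycle $Z$ of $\sigma_0$ there is a cycle of $\sigma_1$ which has the same class and no larger genus.
\end{theorem}
\begin{proof}
A $d$-fold cover of a simple curve can be replaced by $d$ copies of that curve. This preserves the class and the area and does not increase the genus. So it is enough to treat the case where $Z$ is a single simple curve $v$, say of genus $\gamma$.

Take $h_k$ and $v_k$ from Theorem 2. After discarding finitely many $k$, each $v_k$ has the class and genus of $v$. Moreover, since $h_k\to0$, we may assume that Proposition 1 holds with one constant $C$ for all the paths $\sigma_{t,h_k}$.

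Fix $k$. Let $T$ be the set of $t\in[0,1]$ for which $\sigma_{t,h_k}$ has a cycle in the class of $v$, of genus at most $\gamma$ and of area at most $e^{Ct}\area(v_k)$. Then $0\in T$, and $T$ is closed by (C). Let $t_0$ be the largest element of $T$, and choose a corresponding cycle whose members are simple. By Theorem 2(i), each member extends to a smooth family for $t$ near $t_0$. By Proposition 1, its area grows at most by the factor $e^{C(t-t_0)}$ for $t\ge t_0$. If $t_0<1$, this contradicts the choice of $t_0$. So $1\in T$.

We now have cycles of $\sigma_{1,h_k}$ in the class of $v$, with genus at most $\gamma$ and area at most $e^C\area(v_k)$. These areas are bounded because $v_k\to v$. Applying (C) once more, as $k\to\infty$, gives the required cycle of $\sigma_1$.
\end{proof}

\begin{theorem}[Lee]
Let $(g_0,I_0)$ and $(g_1,I_1)$ be K\"ahler--Einstein structures on $N$ with $c_1<0$ which lie in the same connected component of the moduli space. If $[A]\in H_2(N,\Z)$ is the class of a finite union of branched Lagrangian minimal surfaces for $(g_0,I_0)$, then it is the class of such a union for $(g_1,I_1)$.
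\end{theorem}
\begin{proof}
Let $\mathcal R(g,I)\subset H_2(N,\Z)$ be the set of classes of such unions. It suffices to show that $\mathcal R$ is locally constant. By Lemma 2, $\mathcal R(g,I)$ is the set of classes of cycles of the associated structure $\sigma=(\alpha,\Omega)$. By Theorem 3, applied in both directions, we only have to join $\sigma$ by an admissible path to the structure $\sigma'$ of any nearby $(g',I')$.

Identify the two circle bundles over $N$ by taking the $(2,0)$-part with respect to $I'$ and normalizing. Then $\sigma'=(\alpha',\Omega')$ is a structure on $M$ which is $C^\infty$-close to $\sigma$. Put $\alpha_t=(1-t)\alpha+t\alpha'$, so that $\omega_t=(1-t)\omega+t\omega'$. Apply the Gram--Schmidt process for the wedge product to
$$\omega_t,\qquad (1-t)\Omega_1+t\Omega_1',\qquad (1-t)\Omega_2+t\Omega_2',$$
keeping $\omega_t$ fixed. At each point this gives three $2$-forms on $TN$ which are mutually orthogonal and have the same nonzero square. Such a triple is an orthogonal basis of the self-dual forms of a metric, so it has the form (\ref{frame}) up to the sign of $\Omega_2$. The sign is correct by continuity in $t$. We obtain a smooth path of structures from $\sigma$ to $\sigma'$. It stays $C^1$-close to $\sigma$, for which $E=0$, so it is admissible.
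\end{proof}

\noindent{\bf Remark:} The set $\mathcal R(g,I)$ is natural under diffeomorphisms. So it makes no difference whether the moduli space is divided by the diffeomorphisms isotopic to the identity. If one divides by all diffeomorphisms, then $[A]$ is defined only up to their action, and the proof gives the theorem in that sense.

\vskip.4cm
\noindent The proof also shows that the largest genus in the union need not increase, as the following application illustrates. Suppose that $(N,I_0)$ has an antiholomorphic involution whose fixed set has an orientable component $S$ of genus $\gamma$. By the uniqueness of the K\"ahler--Einstein metric the involution is an isometry, so $S$ is totally geodesic and Lagrangian. Then for every structure in the same component of the moduli space, whether or not it admits such an involution, $[S]$ is the class of a finite union of branched Lagrangian minimal surfaces of genus at most $\gamma$.

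\end{document}
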